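\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sB}{\mathcal B}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GM}{Models}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
 \newtheorem{con}{Conjecture}
 \newtheorem{df}{Definition}
\theoremstyle{plain}
 \newtheorem{cor}{Corollary}
 \newtheorem{lemma}{Lemma}
 \newtheorem{prop}{Proposition}
 \newtheorem{thm}{Theorem}
\theoremstyle{remark}
 \newtheorem{ex}{Example}

\title{Bounded flops: rigidity and finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

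\begin{document}

\maketitle

\section{Introduction}

This note gives a short proof of Theorem~\ref{main}: the projective klt
weak log canonical (wlc) models of a pair, and the flops between them,
are finite up to log isomorphism once their degrees are bounded.
The theorem is due to Shokurov \cite[Theorem~6]{Sh}, and it reduces
Kawamata's Conjecture~\ref{Kawamata} to a question of boundedness.
The dimension and the Kodaira dimension are arbitrary, and boundaries
are real.
Of the two standing assumptions of \cite{Sh} we keep one, the
semiampleness of $K+B$ on a wlc model. The other, the LMMP, is not needed.
Semiampleness has been announced for all rational boundaries in
\cite{OAI}; nothing below depends on that preprint.

The argument of \cite{Sh} goes through moduli of triples, the moduli
part of adjunction and relative b-representations.
The closest work to ours is Serebrennikov's proof of the statement on
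models \cite[Theorem~4.1]{Se3}.
It starts from the case $K+B\equiv0$ \cite{Se1,Se2}, which uses the
algebraicity of period maps, the finiteness of polarizations of a Hodge
structure and Ambro's isotriviality theorem.
That case is applied over the geometric generic point of the log
canonical model. Descent, rigidity of birational contractions and
countability of models then complete the proof.

We treat all Kodaira dimensions at once, and flops together with models.
Two pluricanonical differentials of the given pair define a finite cover
of each of its models.
These covers are birational to one another, so in a family their top
forms make up a flat bundle (Proposition~\ref{flat}).
Flatness lifts vector fields from the base to the family
(Proposition~\ref{lift}), and the flows are the required isomorphisms.
There is no Iitaka fibration, canonical bundle formula or moduli space in
the proof.
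Beyond standard facts on resolutions, Hilbert schemes and Hodge theory,
we quote only the theorem of Cattani, Deligne and Kaplan on Hodge loci.

The ground field $k$ is algebraically closed of characteristic $0$;
in Sections~\ref{s_periods}--\ref{s_flows} it is $\C$.
Varieties are irreducible.
We write $\Theta$ for the tangent sheaf and $\sK$ for the canonical sheaf.

\section{Periods of birational fibers}\label{s_periods}

The transcendental lattice was applied to the finiteness of models in
\cite{Se1,Se2}.
We combine it with the standard device of regarding a morphism of Hodge
structures as a Hodge class.

\begin{thm}[{\cite[Theorem~1.1]{CDK}}]\label{CDK}
Let $\mathcal V$ be a variation of integral Hodge structures of weight
$0$, with polarization $Q$, on a smooth complex variety $T$, and let $c$
be an integer.
The space of pairs $(t,u)$, where $u\in\mathcal V_t$ is integral of type
$(0,0)$ and $Q(u,u)\le c$, is algebraic and finite over $T$.
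\end{thm}

In the next statement the fibers may be disconnected.
Two of them are called birational if they have isomorphic dense open subsets.

\begin{prop}[Flatness]\label{flat}
Let $f\colon Y\to T$ be a smooth projective morphism of pure relative
dimension $n$ onto a smooth variety.
Suppose that the fibers over a Zariski dense set of points are birational
to one another.
Then $f_*\Omega^n_{Y/T}$ is flat, that is, preserved by the Gauss--Manin
connection.
\end{prop}

\begin{proof}
Integral cohomology is taken modulo torsion.
For a smooth projective $F$ of pure dimension $n$, let $\Lambda(F)$ be the
lattice of integral classes in the smallest rational Hodge substructure of
$H^n(F,\Q)$ whose complexification contains $H^{n,0}(F)$.
With its Hodge structure and intersection form, $\Lambda(F)$ is a
birational invariant.
Indeed, if $p\colon F'\to F$ is a birational morphism of such schemes,
then $p^*$ is an isometric embedding of Hodge structures, is bijective on
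$H^{n,0}$, and has the integral left inverse $p_*$.
Moreover, $\Lambda(F)$ is primitive for every ample class, because
$H^{n,0}(F)$ is.
So the intersection form, with the usual sign, polarizes $\Lambda(F)$.

Let $F$ be one of the given fibers, $\Lambda=\Lambda(F)$, and let
$P\subseteq R^nf_*\Z$ be the primitive part for a relatively ample class.
For a dense set of $t$ we have an isometric embedding of Hodge structures
$u\colon\Lambda\to P_t$.
It is an integral class of type $(0,0)$ in the variation $\Hom(\Lambda,P)$.
This variation is polarized by a fixed multiple of $\tr(u^\dagger u')$,
where $\dagger$ is the adjoint for the intersection forms.
For an isometric $u$ the trace $\tr(u^\dagger u)$ is the rank of $\Lambda$.
Since being isometric is preserved by flat transport, the pairs $(t,u)$
with $u$ an isometric Hodge embedding form a union of connected components
of a space as in Theorem~\ref{CDK}.
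Their image in $T$ is therefore Zariski closed. It is dense, so it is $T$.

Over a small ball in $T$ the local system $\Hom(\Lambda,P)$ has countably
many sections, and each is of type $(0,0)$ on a closed analytic subset.
By Baire's theorem, some isometric section $u$ is of type $(0,0)$ on the
whole ball.
There $u(H^{n,0}(F))\subseteq H^{n,0}(Y_t)$, and the dimensions are equal.
Thus $H^{n,0}(Y_t)$ is locally constant.
\end{proof}

\section{Roots of differentials}

This section proves a variant of the infinitesimal Torelli theorems of
Kawamata \cite{Ka} and, for klt pairs with $K+B\sim_\Q0$, of Ambro
\cite[Section~2]{Am}.
The use of roots of pluricanonical differentials comes from those papers.
Here each of two differentials gives a lift of a vector field, with poles
along its own zeros, and a root of their product shows that the two lifts
coincide.

The first lemma is a form of \cite[Lemma~3.16]{EV}.
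Rational functions and vector fields are pulled back along generically
finite morphisms without change of notation.

\begin{lemma}\label{poles}
Let $W$ be a smooth variety, and $\rho\colon Y\to W$ a proper morphism
with $Y$ smooth, generically finite and dominant on each component.
Let $\varphi$ be a rational top form on $Y$ with $\varphi^l=\rho^*\sigma$
for a nonzero rational $l$-canonical form $\sigma$ on $W$.
Suppose that $A=\frac1l\dv\sigma$ has simple normal crossing (snc)
support, and put $\Sigma=\Supp\{A\}$.
Then, for a rational function $u$ and a rational vector field $v$ on $W$,
\begin{description}
\item{\rm (1)}
$u\varphi$ is regular on $Y$ if and only if $u$ is a section of
$\sO_W(\lceil A\rceil)$;
\item{\rm (2)}
$\varphi\otimes v$ is a regular section of $\sK_Y\otimes\Theta_Y$ if and
only if $v$ is a section of $\Theta_W(-\log\Sigma)(\lceil A\rceil)$.
\end{description}
\end{lemma}

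\begin{proof}
The question is local on $W$.
Let $x_1\cdots x_r$ be an equation of $\Sigma$, $c$ an equation of
$\lceil A\rceil$, and $\tau$ a generator of $\sK_W(\Sigma)$.
Then $\varphi=\psi\,\rho^*(c\tau)$, where $\psi^l$ is a unit times
$\prod x_i^{lq_i}$, and $0<q_i<1$ are the coefficients of $\{A\}$.
Contraction identifies $\sK_Y\otimes\Theta_Y$ with $\Omega_Y^{\dim Y-1}$,
and contraction with $\tau$ identifies $\Theta_W(-\log\Sigma)$ with
$\Omega_W^{\dim W-1}(\log\Sigma)$.
So both statements follow from this one: for a rational form $\eta$ on $W$,
$$
\psi\,\rho^*\eta\text{ is regular}\iff
\eta\text{ is a section of }\Omega^\bullet_W(\log\Sigma).
$$

Let $\eta$ be logarithmic.
At the generic point of a prime divisor $y=0$ on $Y$, each
$\rho^*(dx_i/x_i)$ is a multiple of $dy/y$ plus a regular form.
Hence $\rho^*\eta$ has at most a simple pole there.
A pole can occur only over $\Sigma$, where the regular function $\psi$
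vanishes. So $\psi\rho^*\eta$ is regular.

It suffices to check the converse along each prime divisor $x=0$ of $W$.
At a general point of a divisor dominating it, $\rho$ has the form $x=y^e$
in analytic coordinates, the other coordinates being unchanged.
There $\psi$ is a unit times $y^{eq}$, where $0<q<1$ if the divisor is in
$\Sigma$, and $q=0$ otherwise.
Write $\eta=\frac{dx}x\wedge\eta'+\eta''$ with $\eta',\eta''$ free of $dx$.
Regularity of $\psi\rho^*\eta$ gives $q+\ord_x\eta'>0$ and
$q+\ord_x\eta''\ge0$.
Thus $\eta$ is logarithmic along the divisor if $q>0$, and regular if $q=0$.
\end{proof}

\paragraph{Root cover.}
Let $T$ be a smooth affine variety with a nowhere vanishing top form.
We use this form to identify relative and absolute top forms on smooth
$T$-schemes.
Let $W$ be a variety, smooth and projective over $T$, of relative
dimension $n\ge1$.
Let $m\ge2$, and let $\sigma_1,\sigma_2$ be rational $m$-canonical forms
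on $W$ such that
\begin{equation}\label{divisors}
\dv\sigma_j=D_j-mC,\qquad j=1,2.
\end{equation}
Here $C$ is a $\Q$-divisor with coefficients $<1$, the $D_j$ are effective
(possibly zero), and $D_1+D_2+\Supp C$ is a reduced snc divisor.
Put
$$
M=\lceil-C\rceil\ge0,\qquad \Delta=\Supp\{C\},\qquad D=D_1+D_2.
$$

Over the complement of $D+\Supp C$, the equations
$$
\alpha^m=\sigma_1,\qquad h^{2m}=\sigma_2/\sigma_1
$$
for a top form $\alpha$ and a scalar $h$ define a torsor $Y^\circ$ under
$G=\mu_m\times\mu_{2m}$, possibly disconnected.
The {\em root cover\/} $\rho\colon Y\to W$ is a $G$-equivariant projective
resolution of the normalization of $W$ in $Y^\circ$, isomorphic over
$Y^\circ$.
We shrink $T$ so that $f\colon Y\to T$ is smooth and $Y^\circ$ is dense in
every fiber.
The birational class of $Y_t$ then depends only on the function field of
$W_t$ and the restrictions of $\sigma_1,\sigma_2$.

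The top forms $\omega_1=\alpha$, $\omega_2=h^2\alpha$ and $\omega=h\alpha$
on $Y$ are eigenvectors of $G$, and
$$
\omega_j^m=\rho^*\sigma_j,\qquad \omega^{2m}=\rho^*(\sigma_1\sigma_2).
$$
The divisor $A$ of Lemma~\ref{poles} is $\frac1mD_j-C$ for $\omega_j$, and
$\frac1{2m}D-C$ for $\omega$. Hence
\begin{equation}\label{table}
(\lceil A\rceil,\Sigma)=
\begin{cases}
(M+D_j,\ \Delta+D_j)&\text{for }\omega_j,\\
(M+D,\ \Delta+D)&\text{for }\omega.
\end{cases}
\end{equation}
In particular, all three forms are regular.

\paragraph{Contraction with a polarization.}
Embed $W$ in a projective space over $T$, with homogeneous coordinates
$z_a$ not identically zero on $W$.
Put $U_a=\{z_a\ne0\}\subseteq W$ and $\gamma_{ab}=d\log(z_a/z_b)$.
Contraction with the cocycle $\gamma_{ab}$, which represents the
hyperplane class, gives a map
$$
L\colon H^0(Y,\sK_Y\otimes\Theta_Y)\to H^1(Y,\sK_Y).
$$
Let $\varphi$ be one of $\omega_1,\omega_2,\omega$, and let $v$ be a
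rational vector field on $Y$ with $\varphi\otimes v$ regular.
The first \v Cech cohomology of any open cover injects into $H^1$.
So $L(\varphi\otimes v)=0$ if and only if there are rational functions
$u_a$ on $Y$ such that
\begin{equation}\label{cobound}
\gamma_{ab}(v)=u_a-u_b,\qquad
u_a\varphi\text{ is regular on }\rho^{-1}U_a.
\end{equation}

\begin{lemma}\label{Lefschetz}
The restriction of $L$ to $H^0(Y,\sK_Y\otimes\Theta_{Y/T})$ is bijective.
\end{lemma}

\begin{proof}
Up to sign, this restriction is the cup product with the hyperplane class,
$H^0(Y,\Omega^{n-1}_{Y/T})\to H^1(Y,\Omega^n_{Y/T})$.
The base is affine, and Hodge bundles are locally free and commute with
base change.
So it suffices to consider $H^{n-1,0}(Y_t)\to H^{n,1}(Y_t)$.
These spaces have equal dimensions, by Hodge symmetry and Serre duality.
The pullback $\theta$ of the Fubini--Study form to $Y_t$ is semipositive,
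and positive on a dense open set.
Hence $\int_{Y_t}\eta\wedge\overline\eta\wedge\theta\ne0$ for each nonzero
holomorphic $(n-1)$-form $\eta$.
As $\overline\eta$ is closed, $\eta\wedge\theta$ is not exact.
\end{proof}

\begin{prop}[Lifting]\label{lift}
Suppose that $f_*\Omega^n_{Y/T}$ is flat.
Then every vector field $\partial$ on $T$ lifts to a global section of
$\Theta_W(-\log\Delta)(M)$.
\end{prop}

\begin{proof}
Step 1. Two lifts.
Consider the exact sequence
$$
0\to\sK_Y\otimes\Theta_{Y/T}\to\sK_Y\otimes\Theta_Y\to
\sK_Y\otimes f^*\Theta_T\to0.
$$
The obstruction to lifting the section $\omega_j\otimes\partial$ is the
contraction of $\omega_j$ with the Kodaira--Spencer class of $\partial$.
It lies in $H^1(Y,\Omega^{n-1}_{Y/T})=H^0(T,R^1f_*\Omega^{n-1}_{Y/T})$.
By Griffiths' formula \cite[Section~10.2]{V}, it is, up to sign, the class
of $\nabla_\partial\omega_j$ modulo $f_*\Omega^n_{Y/T}$, and so it is zero.
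Thus a lift exists. By Lemma~\ref{Lefschetz}, we can correct it so that
$L$ kills it.
Write it as $\omega_j\otimes v_j$, where $v_j$ is a rational vector field
on $Y$ lifting $\partial$.
Choose functions $u_{j,a}$ as in (\ref{cobound}) for $\varphi=\omega_j$
and $v=v_j$.

The group $G$ fixes $\partial$ and $\gamma_{ab}$, and multiplies
$\omega_j$ by constants.
So we can replace $v_j$ and $u_{j,a}$ by their averages over $G$.
They then come from $W$.

Step 2. Poles.
By Lemma~\ref{poles} for $\omega_j$ and by (\ref{table}),
\begin{equation}\label{bounds}
\begin{split}
v_j&\in H^0\bigl(W,\Theta_W(-\log(\Delta+D_j))(M+D_j)\bigr),\\
u_{j,a}&\in H^0\bigl(U_a,\sO_W(M+D_j)\bigr).
\end{split}
\end{equation}
These inclusions remain true with $D$ in place of $D_j$, because a vector
field multiplied by an equation of a divisor is tangent to that divisor.
Now use Lemma~\ref{poles} in the opposite direction, for $\omega$.
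It shows that $\omega\otimes v_j$ is regular on $Y$, and that
$u_{j,a}\omega$ is regular on $\rho^{-1}U_a$.
By (\ref{cobound}), $L(\omega\otimes v_j)=0$ for both $j$.

Step 3. The lifts coincide.
Both fields lift $\partial$, so $\omega\otimes(v_1-v_2)$ is a section of
$\sK_Y\otimes\Theta_{Y/T}$.
It is killed by $L$, and hence $v_1=v_2$ by Lemma~\ref{Lefschetz}.
By (\ref{bounds}), this field is a section of $\Theta_W(-\log\Delta)(M)$
outside $D_1\cap D_2$.
That set has codimension at least $2$, and the sheaf is locally free.
\end{proof}

\section{Flows}\label{s_flows}

\begin{lemma}\label{flows}
Let $T$ be a smooth affine variety, and let
$\sX,\sX'\subseteq\PP^N\times T$ be closed normal subvarieties dominating
$T$, with $\Q$-divisors $\sB,\sB'$.
Let $\Gamma$ be the graph of a birational map $\sX\dashrightarrow\sX'$
over $T$, by which we identify the function fields.
Suppose that every vector field on $T$ lifts to a rational vector field
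$v$ which is regular in codimension $1$ on both $\sX$ and $\sX'$, and is
generically tangent to every component of $\sB$ and of $\sB'$.

Then for all $s,t\in T$ there are isomorphisms $\sX_s\to\sX_t$ and
$\sX'_s\to\sX'_t$ which preserve the hyperplane classes in
$H^2(\,\cdot\,,\Z)$, and carry the fibers over $s$ of $\Gamma$ and of each
component of $\sB,\sB'$ onto the fibers over $t$.
\end{lemma}

\begin{proof}
By normality, $v$ is a derivation of $\sO_\sX$ and of $\sO_{\sX'}$.
A derivation which preserves a prime ideal after localization at it
preserves the ideal itself.
So $v$ preserves the ideals of the components of $\sB,\sB'$, and the field
$(v,v)$ on $\sX\times\sX'$ preserves the ideal of $\Gamma$.

Such a field has a local holomorphic flow preserving these subvarieties.
To see this, embed the variety locally in an affine space and extend the
field.
Along an integral curve, generators of an invariant ideal satisfy a
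homogeneous linear system of differential equations, so they vanish
identically if they vanish initially.

By properness, for small times the flow is defined near the whole fibers
over $s$. It covers the flow on $T$.
Hence it gives analytic isomorphisms between fibers, and these are
algebraic by GAGA.
They preserve the hyperplane classes by homotopy invariance.
Global vector fields span the tangent spaces of the affine variety $T$, so
compositions of their flows carry $s$ to every point of a neighborhood.
Finally, $T(\C)$ is connected.
\end{proof}

\section{Finiteness of flops}

\begin{con}[Kawamata; see {\cite[Section~9]{Sh}}]\label{Kawamata}
Up to log isomorphism, a pair has only finitely many projective klt wlc
models.
\end{con}

We follow the terminology of \cite{Sh}.
A {\em wlc pair\/} is an lc pair $(X,B)$ with an $\R$-boundary $B$ and nef
$K_X+B$.
A {\em flop\/} is a birational map of pairs under which the log canonical
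divisors have the same pullback to a common resolution. It need not be small.
By the negativity lemma, any two wlc models of a pair are related by a flop.
So we may start from a projective klt wlc pair $(X,B)$, of dimension $n$.
The objects of the category $\GM(X,B)$ are the projective klt wlc pairs
related to $(X,B)$ by a flop.
Its morphisms are flops, considered up to log isomorphisms.

\begin{df}[Degree]
A {\em polarized flop\/} is a flop
$g\colon(X_1,B_1)\dashrightarrow(X_2,B_2)$ together with very ample
divisors $H_j$ on $X_j$.
It has {\em degree at most\/} $d$ if
$$
H_1^aH_2^{n-a}\le d\quad(0\le a\le n),\qquad
H_j^{n-1}\cdot\Supp B_j\le d\quad(j=1,2),
$$
where the first products are taken on the graph of $g$.
Polarized flops $g,\tilde g$ are {\em isomorphic\/} if
$\tilde g=\beta_2g\beta_1^{-1}$ for log isomorphisms $\beta_1,\beta_2$
which respect the numerical classes of the polarizations.

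A class of flops is {\em bounded\/} if its members can be polarized with
degree at most some fixed $d$.
A class of models is {\em bounded\/} if their identity flops are.
A subcategory of $\GM(X,B)$ is {\em of bounded type\/} if it is generated
by a bounded class of flops, its objects being their sources and targets.
It is {\em of finite type\/} if it has a class of generators which is
finite up to log isomorphisms.
\end{df}

In \cite[Section~9]{Sh} a bounded class of models lies in finitely many
families of triples (variety, boundary, polarization).
The bound on $\Supp B_j$ makes this explicit, as in \cite{Se3}.
By the Khovanskii--Teissier inequalities, bounds on $H_1^n$ and
$H_1^{n-1}H_2$ already bound all the mixed degrees.

\begin{thm}\label{main}
Let $(X,B)$ be a projective klt pair with an $\R$-boundary, such that
$K_X+B$ is semiample.
Then, for every $d$, there are only finitely many polarized flops of degree
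at most $d$ in $\GM(X,B)$, up to isomorphism.

In particular, every subcategory of $\GM(X,B)$ of bounded type is of
finite type, and has finitely many objects up to log isomorphism.
\end{thm}

\begin{cor}
Let $(X,B)$ be as in Theorem~\ref{main}.
\begin{description}
\item{\rm (1)}
The objects of $\GM(X,B)$ are finite up to log isomorphism if and only if
they are bounded.
\item{\rm (2)}
The group $\Aut(X,B)$ has finitely many orbits on the numerical classes of
very ample divisors $H$ with $H^n\le d$ and $H^{n-1}\cdot\Supp B\le d$.
\end{description}
\end{cor}

\begin{proof}
Apply the theorem to identity flops.
\end{proof}

\begin{ex}[\cite{Se3}]
The klt condition cannot be weakened to lc.
Blow up $\PP^2$ at a point of a fixed smooth cubic $Z$, and take the strict
transform of $Z$ as the boundary.
These wlc pairs are bounded and are related by flops.
They form infinitely many isomorphism classes, since $\Aut(\PP^2,Z)$ is
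finite.
The argument below fails for them because the forms $\omega_j$ have poles.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{main}]
The second statement follows from the first, applied to the generators.
Suppose that the first fails. Then $n\ge1$, and there is an infinite
sequence
$$
g_i\colon(X_i,B_i,H_i)\dashrightarrow(X_i',B_i',H_i')
$$
of pairwise nonisomorphic polarized flops of degree at most $d$.
Fix a flop from $(X,B)$ to each $(X_i,B_i)$.
Together with the $g_i$, these flops identify all the function fields with
that of $X$.

Step 1. Reduction to $k=\C$ and rational boundaries.
All the data are defined over a countable algebraically closed subfield
$k_0\subseteq k$. Embed $k_0$ in $\C$.
The hypotheses are preserved.
An isomorphism over $\C$ between two of the $g_i$ would spread out over a
$k_0$-variety and specialize to an isomorphism over $k_0$.
So we can assume that $k=\C$.

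Only finitely many prime divisors over a klt pair have negative
discrepancy \cite[Proposition~2.36]{KM}.
Hence the nonzero coefficients of all the $B_i,B_i'$ lie in a finite set
$\Phi\subset(0,1)$.
Write $K_X+B=\sum r_lA_l$, with $r_l>0$ and $A_l$ base point free Cartier
divisors.
Consider the finite set consisting of $\Phi$, the $r_l$, and the
coefficients of the crepant pullback of $B$ on one log resolution.
Choose a $\Q$-linear map $\lambda\colon\R\to\Q$ with $\lambda(1)=1$ which
is very close to the identity on this set: complete $1$ to a basis of its
$\Q$-span together with $1$, and send the other basis elements to nearby
rational numbers.

Apply $\lambda$ to the coefficients of divisors.
This fixes canonical divisors, takes $\R$-Cartier divisors to $\Q$-Cartier
ones, and commutes with pullback. So flops remain flops.
The pair $(X,\lambda B)$ is klt, and
$K_X+\lambda B=\sum\lambda(r_l)A_l$ is semiample.
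Since $\lambda$ is positive and injective on $\Phi$, the new divisors are
boundaries with the same supports, and the log isomorphisms are unchanged.
So we can assume that all boundaries are rational.

Step 2. A family of flops.
Any sequence of closed points in a scheme of finite type has a
{\em generic\/} subsequence: its closure $T$ is irreducible, and each
proper closed subset of $T$ contains only finitely many terms.
Indeed, take a minimal closed set containing infinitely many terms.
Shrinking $T$ discards only finitely many terms of a generic sequence, and
the rest are still dense. We shall do so freely.

The divisors $H_i,H_i'$ embed $X_i,X_i'$ in $\PP^N$, $N=n+d$.
Consider these varieties, the graph $\Gamma_i\subset\PP^N\times\PP^N$ of
$g_i$, and, for each $b\in\Phi$, the unions of the components of $B_i$ and
of $B_i'$ with coefficient $b$.
All of them are reduced and equidimensional of bounded degree, so they have
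finitely many Hilbert polynomials \cite[Section~2]{G}.
They give a sequence of points $t_i$ in a product of Hilbert schemes of
finite type.
Pass to a generic subsequence, with closure $T$.
After shrinking, $T$ is smooth and affine, and we have flat families
$(\sX,\sB)$ and $(\sX',\sB')$ of normal varieties with boundaries over $T$.
We also have a family $\Gamma\subset\sX\times_T\sX'$ of graphs of
birational maps, and the fiber over $t_i$ is $g_i$.

Take a resolution $W\to\Gamma$, with projections $p\colon W\to\sX$ and
$p'\colon W\to\sX'$, and a reduced snc divisor $E$ on $W$ containing the
exceptional loci of $p,p'$ and the preimages of both boundaries.
After shrinking, $(W,E)$ is log smooth over $T$ and restricts to such a
resolution on every fiber.
On the fiber $(W_i,E_i)$ over $t_i$, define $C_i$ by
$$
K_{W_i}+C_i=p^*(K_{X_i}+B_i)=p'^*(K_{X_i'}+B_i').
$$
It is supported in $E_i$, and its coefficients are $<1$.

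Step 3. Two differentials.
Choose $m\ge2$ such that $m(K_X+B)$ is Cartier and base point free.
Regard $V=H^0(X,m(K_X+B))$ as a space of rational $m$-canonical forms of
the common function field.
For every $i$, the divisor $m(K_{W_i}+C_i)$ is Cartier and is generated by
$V$, as one sees on a common resolution of $W_i$ and $X$.
There are countably many $i$, and $\C$ is uncountable.
So, by Bertini's theorem, we can choose $\sigma_1,\sigma_2\in V$ such that
on every $W_i$
$$
\dv\sigma_j=D_{j,i}-mC_i,\qquad
D_{1,i}+D_{2,i}+E_i\text{ is reduced and snc}.
$$

In particular, $\sigma_j\in H^0(W_i,m(K_{W_i}+E_i))$.
After shrinking, the spaces $H^0(W_t,m(K_{W_t}+E_t))$ form a vector bundle
on $T$.
Thus $(\sigma_1,\sigma_2)$ gives a sequence of points in the total space of
the direct sum of two copies of this bundle.
Pass again to a generic subsequence, replace $T$ by its closure, and pull
back all the families.
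Shrink so that $T$ is smooth and affine, with a nowhere vanishing top form.
Now there are sections of $m(K_{W/T}+E)$, still denoted by
$\sigma_1,\sigma_2$, which restrict to the chosen forms on every $W_i$.

Split $\dv\sigma_j$ into its part supported in $E$ and the rest, $D_j\ge0$.
After shrinking, this splitting commutes with restriction to fibers.
Every component of $E$ meets $W_i$, so the first part is $-mC$ for a
divisor $C$ which is independent of $j$ and restricts to $C_i$.
The divisor $D_1+D_2+E$ is reduced and snc near $W_i$, and hence, by
properness, everywhere after shrinking.
Thus the conditions of (\ref{divisors}) hold.
Moreover,
\begin{equation}\label{push}
p_*C=\sB,\qquad p'_*C=\sB',
\end{equation}
since these equalities hold over the dense set of points $t_i$.

Step 4. Rigidity.
Form the root cover $f\colon Y\to T$.
Its fibers over the $t_i$ are defined by the same two forms of the same
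function field, so they are birational to one another.
By Proposition~\ref{flat}, $f_*\Omega^n_{Y/T}$ is flat.
By Proposition~\ref{lift}, every vector field on $T$ lifts to a section $v$
of $\Theta_W(-\log\Delta)(M)$.

The components of $M$ have negative coefficients in $C$.
Since $\sB,\sB'\ge0$, it follows from (\ref{push}) that they are
exceptional for both $p$ and $p'$.
So $v$ is regular in codimension $1$ on $\sX$ and on $\sX'$.
The strict transforms of the components of $\sB,\sB'$ have coefficients in
$(0,1)$, so they lie in $\Delta$ and not in $M$.
Hence $v$ is generically tangent to them.
By Lemma~\ref{flows}, the infinitely many remaining polarized flops $g_i$
are all isomorphic, a contradiction.
\end{proof}

\end{document}
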